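\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\MinCost}{\textsc{Structural Optimal Jacobian Accumulation}}
\newcommand{\MinRep}{\textsc{Minimum Edge Count}}
\newcommand{\NP}{\textsf{\textup{NP}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\din}{\mathrm{in}}
\newcommand{\dout}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defproblem}[4]{\begin{center}\fbox{\begin{minipage}{.93\textwidth}
\textsc{#1}\par\smallskip\emph{Input:} #2\par\emph{#3:} #4\end{minipage}}\end{center}}

\title{Forward and Reverse Mode are Asymptotically Optimal Approximations for Jacobian Accumulation Under Vertex Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
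\MinCost{} and \MinRep{} are two vertex elimination problems from algorithmic differentiation, both known to be \NP-complete.
We determine how well they can be approximated in terms of the number~$p$ of inputs.
For the first problem, forward mode is a $2p$-approximation.
We show that there is an absolute constant~$c>0$ such that ratio~$cp$ is \NP-hard for every fixed~$p\geq 1/c$, even if there are also only~$p$ outputs.
For the second problem, storing the Jacobian is a $p$-approximation, and we show that ratio~$p-\eps$ is \NP-hard for every fixed~$p\geq2$.
In terms of the number~$n$ of vertices, the two problems are \NP-hard to approximate within~$n^{2/3-\eps}$ and~$n^{1/5-\eps}$, respectively.
The former bound holds on dense graphs, for which we also give an $O(n^{4/5})$-approximation.
\end{abstract}

\section{Introduction}

Algorithmic differentiation represents a numerical program by a directed acyclic graph (DAG) $D=(S\uplus I,A)$.
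The set~$S$ of \emph{terminals} consists of the sources (inputs) and the sinks (outputs), and~$I$ is the set of \emph{internal} vertices.
Each arc carries a local partial derivative.
An entry of the Jacobian is the sum, over all paths between a source and a sink, of the product of the values along the path~\cite{bauer,gw}.

To \emph{eliminate} an internal vertex, one joins each of its in-neighbors to each of its out-neighbors and then deletes it.
The \emph{cost} of this step is the product of the current in-degree and out-degree, which is the number of multiplications spent on updating the arcs.
A sequence of eliminations is \emph{total} if it removes all of~$I$, in which case the remaining arcs carry the Jacobian.
\emph{Forward mode} eliminates in topological order, and \emph{reverse mode} in the opposite order.
Other orders can be far cheaper than both.
The problem of finding the best one goes back to Griewank and Reese~\cite{gr}.

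\defproblem{Structural Optimal Jacobian Accumulation}{A DAG $D=(S\uplus I,A)$.}{Task}{Find a total elimination sequence of minimum cost.}

A partially eliminated graph still represents the Jacobian, and it may be much smaller than the matrix itself~\cite{gv}.
This leads to a second problem.

\defproblem{Minimum Edge Count}{A DAG $D=(S\uplus I,A)$.}{Task}{Find a subset of~$I$ whose elimination leaves as few arcs as possible.}

Naumann~\cite{naumann} proved that Jacobian accumulation is \NP-complete when the partial derivatives may be algebraically dependent.
The two structural problems above remained open~\cite{aksoy} until Bentert, Crane, Drange, Mizutani, and Sullivan~\cite{bentert} proved them \NP-complete and asked about their approximability.

The closest work on this question is by Crane et al.~\cite{crane}.
They show that forward mode is a $2p$-approximation on graphs with~$p$ sources, that reverse mode is a $2p$-approximation on graphs with~$p$ sinks, and that these analyses are tight.
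They also give an $O(k^2)$-approximation for graphs with an undirected source--sink separator of size~$k$.
Finally, they prove the first approximation lower bounds for both problems; for instance, \MinRep{} is \NP-hard to approximate within some constant greater than one.
For the different objective of maximizing the number of arcs saved, they rule out some polynomial ratio unless $\NP\subseteq\textsf{BPP}$.
Their tight examples show that forward and reverse mode can lose a factor linear in~$p$.
We ask whether every efficient algorithm must lose such a factor.

\paragraph*{Our Results.}
Unless $\textsf{P}=\NP$, the answer is yes.
For fixed~$p$, the best ratio achievable in polynomial time for \MinCost{} on graphs with at most~$p$ sources and~$p$ sinks is~$\Theta(p)$, with absolute constants (Theorem~\ref{thm:p}).
It is likewise~$\Theta(k)$ for a fixed separator size~$k$, as we improve the ratio~$O(k^2)$ to~$5k$ (Proposition~\ref{prop:sep}).
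For \MinRep{} on graphs with~$p$ sources, the best ratio is exactly~$p$ (Theorem~\ref{thm:mec} and Proposition~\ref{prop:easy}).

On general graphs with~$n$ vertices, we show that the two problems are \NP-hard to approximate within~$n^{2/3-\eps}$ and~$n^{1/5-\eps}$, respectively (Theorems~\ref{thm:n} and~\ref{thm:mec}).
Forward mode has ratio~$O(n)$, so one might expect~$n^{1-\eps}$ to be the truth for the first problem.
This is false for dense graphs, where we place the optimal exponent between~$2/3$ and~$4/5$ (Theorems~\ref{thm:n} and~\ref{thm:dense}).
We do not determine the exact exponents.

\section{Preliminaries and Basic Observations}

\paragraph*{Notation.}
We write~$[a,b]=\{a,\dots,b\}$ and~$[b]=[1,b]$.
Input graphs have no isolated vertices, and paths are directed.
The number of vertices is~$n$, and~$m$ is the number of arcs with an internal endpoint.
The minimum cost of a total elimination sequence of~$D$ is~$\opt(D)$.
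It does not change if all arcs are reversed.

For a fixed sequence, $\din(v)$ and~$\dout(v)$ are the degrees of~$v$ at the moment it is eliminated; both are positive.
A triple~$(u,v,w)$ is a \emph{multiplication} if~$u$ is an in-neighbor and~$w$ an out-neighbor of~$v$ at that moment.
Thus the cost of a sequence is its number of multiplications.

\paragraph*{Gap Reductions.}
Our reductions produce an instance and a polynomially bounded positive integer~$B$.
A reduction has \emph{gap}~$\gamma$ if the optimum is at most~$B$ for yes-instances and at least~$\gamma B$ for no-instances.
A polynomial-time reduction with gap~$\gamma$ from an \NP-hard problem shows that every ratio below~$\gamma$ is \NP-hard.

\paragraph*{Fundamental Observations.}
We use the following standard fact~\cite{rt,crane} throughout, usually without mention.

\begin{proposition}\label{prop:path}
After a set~$X\subseteq I$ has been eliminated in any order, there is an arc from~$u\notin X$ to~$w\notin X$ if and only if~$D$ has a path from~$u$ to~$w$ whose inner vertices all lie in~$X$.
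\end{proposition}

\begin{proof}
Use induction on~$|X|$.
A path with inner vertices in~$X\cup\{v\}$ either avoids~$v$ or splits at~$v$ into two paths with inner vertices in~$X$.
Conversely, two such paths concatenate to a path, since~$D$ is acyclic.
\end{proof}

Two of our reductions are described by small labeled graphs.
A \emph{template} is a DAG~$T$ in which every node~$u$ has a finite set~$\lambda(u)$ of \emph{coordinates}, called its \emph{label}.
The \emph{blow-up}~$\widehat T$ has a vertex~$(u,\alpha)$ for every node~$u$ and every~$\alpha\in\{0,1\}^{\lambda(u)}$.
These vertices form the \emph{block} of~$u$.
There is an arc from~$(u,\alpha)$ to~$(v,\beta)$ if~$(u,v)$ is an arc of~$T$ and~$\alpha$ and~$\beta$ agree on~$\lambda(u)\cap\lambda(v)$.
The terminals of~$\widehat T$ are exactly the vertices in the blocks of terminals of~$T$.

An assignment~$\omega$ of bits to all coordinates selects the vertex~$(u,\omega|_{\lambda(u)})$ from each block.
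The selected vertices form a copy of~$T$, the \emph{transversal} of~$\omega$.

A template is \emph{convex} if~$\lambda(u)\cap\lambda(w)\subseteq\lambda(v)$ whenever~$v$ lies on a path from~$u$ to~$w$.
The \emph{width} of a multiplication~$(u,v,w)$ in~$T$ is~$|\lambda(u)\cup\lambda(v)\cup\lambda(w)|$.
The width of~$T$ is the least~$W$ such that some total elimination sequence of~$T$ has only multiplications of width at most~$W$.

\begin{proposition}\label{prop:blowup}
Let~$T$ be a convex template of width~$W$ with~$k$ nodes, at least one of them internal.
Then~$2^W\leq\opt(\widehat T)\leq k^3\,2^W$.
\end{proposition}

\begin{proof}
For the upper bound, eliminate the blocks one after another, following a sequence of width~$W$.
By Proposition~\ref{prop:path}, each multiplication in~$\widehat T$ projects to a multiplication~$(u,v,w)$ in~$T$.
By convexity, its three partial assignments agree on their common coordinates.
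Hence at most~$2^W$ multiplications project to any one triple.

For the lower bound, fix a total elimination sequence of~$\widehat T$.
It induces a sequence on every transversal, and the induced sequence has a multiplication of width at least~$W$.
By Proposition~\ref{prop:path}, this triple is also a multiplication in~$\widehat T$.
It prescribes at least~$W$ bits, so it lies in the transversal of at most a~$2^{-W}$ fraction of all assignments.
There are therefore at least~$2^W$ multiplications.
\end{proof}

\section{\MinCost{} is hard to approximate}

We reduce from the following problem, which Opatrny~\cite{opatrny} proved \NP-complete.

\defproblem{Betweenness}{A finite set and a nonempty list of triples~$(x,y,z)$ of distinct elements.}{Question}{Is there a linear order in which~$y$ lies between~$x$ and~$z$ for every listed triple?}

It is convenient to restate it in terms of prefixes.
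A \emph{test} on a set~$U$ is a triple~$q=(a,b,R)$ with~$a,b\in U$ and~$\emptyset\neq R\subseteq U$.
A set~$F\subseteq U$ \emph{passes}~$q$ if~$a\in F$, $b\notin F$, and~$F$ contains either all of~$R$ or none of it.
A set~$Q$ of tests is \emph{satisfiable} if~$U$ has a linear order in which every test is passed by some prefix.

\begin{lemma}\label{lem:tests}
It is \NP-hard to decide whether a set of tests is satisfiable.
\end{lemma}

\begin{proof}
Given an instance of \textsc{Betweenness}, let~$U$ contain~$x^-$ and~$x^+$ for each element~$x$.
For all~$x\neq y$, create the test~$(x^-,x^+,\{y^-,y^+\})$.
For every listed triple~$(x,y,z)$, create the tests
\[
(x^-,x^+,\{y^-,y^+,z^-,z^+\})\qquad\text{and}\qquad(z^-,z^+,\{x^-,x^+,y^-,y^+\}).
\]
Given a solution, replace each~$x$ by~$x^-,x^+$.
The prefix ending in~$x^-$ then passes all tests with first entry~$x^-$.

Conversely, let an order of~$U$ satisfy the tests.
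The tests of the first kind force~$x^-<x^+$ and exclude every nesting~$y^-<x^-<x^+<y^+$.
Order the original elements by the positions of the~$x^-$, and consider a listed triple~$(x,y,z)$.
Suppose that~$x$ lies between the other two, say~$y^-<x^-<z^-$.
A prefix passing the first displayed test contains~$x^-$, hence~$y^-$, hence~$z^+$, but it does not contain~$x^+$.
This gives the nesting~$x^-<z^-<z^+<x^+$, a contradiction.
In the same way, $z$ does not lie between the other two, so~$y$ does.
\end{proof}

\begin{theorem}\label{thm:n}
For every~$0<\eps<2/3$, \MinCost{} is \NP-hard to approximate within~$n^{2/3-\eps}$, even if~$m\geq n^2/16$.
\end{theorem}

\begin{proof}
Let~$Q$ be a nonempty set of tests on~$U$, and let~$L$ be a positive integer to be chosen later.
We construct a convex template whose width is at most~$6L+1$ if~$Q$ is satisfiable, and at least~$8L$ otherwise.
If~$Q$ is unsatisfiable, one gadget forces some node to have an expensive in-neighbor, and its mirror image forces some node to have an expensive out-neighbor.
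We nest the gadgets so that both happen at the same node.

\medskip\noindent\emph{Construction.}
The coordinates are~$[12L]$.
Let~$W_j=[j+1,j+3L]$.
A \emph{left gadget} consists of the following parts.
\begin{itemize}
\item A source~$s$ with label~$[2L]$, a source~$s^*$ with label~$W_{2L}$, and a sink~$t^*$ with label~$W_{7L}$.
\item For each~$e\in U$, a path~$P_e$ whose nodes have the labels~$W_0,W_1,\dots,W_{2L}$, and an arc from~$s$ to its first node.
\item For each test~$q=(a,b,R)$, two paths~$P'_q$ and~$P''_q$, each with the labels~$W_{2L},W_{2L+1},\dots,W_{4L}$.
The first node of~$P'_q$ has arcs from~$s^*$ and from the last node of~$P_a$.
The first node of~$P''_q$ has an arc from the last node of~$P_e$ for each~$e\in R$.
We say that these paths~$P_a$ and~$P_e$ \emph{feed}~$P'_q$ and~$P''_q$, respectively.
\item An arc to~$t^*$ from the last node of every path above.
\end{itemize}
The \emph{ports} of~$q=(a,b,R)$ are the last nodes of~$P_b$, $P'_q$, and~$P''_q$.
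A \emph{right gadget} is obtained from a left gadget by reversing all arcs and replacing each coordinate~$i$ by~$12L+1-i$.

The template~$T$ contains one left gadget and, for each~$q\in Q$, a separate right gadget~$T_q$.
For all~$q,q'\in Q$, it also contains a \emph{checker}~$c_{q,q'}$ with label~$\Lambda=[5L+1,7L]$.
This node has arcs from the ports of~$q$ in the left gadget and arcs to the ports of~$q'$ in~$T_q$.
Note that the reflection of the coordinates maps~$\Lambda$ to itself.
All labels are intervals of size at most~$3L$, and neither endpoint decreases along an arc.
Hence~$T$ is convex.

We read elimination sequences backwards.
Initially only the terminals are \emph{present}, and the internal nodes are then \emph{inserted} one at a time.
When~$v$ is inserted, its in-neighbors are the present nodes that reach~$v$ by a path with no present inner node, and similarly for its out-neighbors.

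\medskip\noindent\emph{Satisfiable instances.}
Fix a satisfying order of~$U$.
We insert the left gadget in rounds, one for each~$e\in U$ in this order.
In the round of~$e$, we insert~$P_e$ and then every remaining path~$P'_q$ or~$P''_q$ whose feeding paths are all present.
Each path is inserted from its first node to its last.
Every node~$v$ of the gadget is thus inserted after all its in-neighbors~$u$ in~$T$, and~$|\lambda(u)\cup\lambda(v)|\leq3L+1$ for each of them.
So every multiplication at~$v$ has width at most~$6L+1$, whatever the state of the rest of~$T$.

Suppose that after some round the set of processed elements passes~$q=(a,b,R)$, and consider the in-neighbors of a checker~$c_{q,q'}$ at this time.
The path~$P_b$ is absent, so its port contributes only~$s$.
The path~$P'_q$ is present and contributes its last node.
The path~$P''_q$ is either present, or absent together with all its feeding paths, so it contributes its last node or~$s$.
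Thus every in-neighbor has label~$[2L]$ or~$W_{4L}$, and at most~$2L$ coordinates outside~$\Lambda$.

The mirrored schedule has the mirrored properties in each right gadget.
Now run the schedule of the left gadget.
For each~$q$, pause once at a prefix passing~$q$ and run the entire schedule of~$T_q$.
During that run, insert each~$c_{q,q'}$ at a prefix passing~$q'$.
The multiplications at the checkers have width at most~$2L+2L+2L$.
Hence~$T$ has width at most~$6L+1$.

\medskip\noindent\emph{Unsatisfiable instances.}
Suppose that some insertion order has only multiplications of width less than~$8L$.
Call a path of the left gadget \emph{started} once one of its nodes is present.

A path~$P'_q$ or~$P''_q$ cannot be started before a path that feeds it.
Otherwise, the first of its nodes to be inserted would have the in-neighbor~$s$ and the out-neighbor~$t^*$.
The label of that node lies in~$[2L+1,7L]$, so the three labels would be disjoint and have total size~$8L$.

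Order~$U$ by the times at which the paths~$P_e$ are started.
Some test~$q=(a,b,R)$ is passed by no prefix.
We claim that each checker~$c_{q,q'}$, when inserted, has an in-neighbor whose label consists of~$3L$ coordinates from~$[5L]$.
Let~$F$ be the set of those~$e$ for which~$P_e$ is started at that time.
Since~$F$ is a prefix, it does not pass~$q$, and one of three cases applies.
\begin{itemize}
\item If~$b\in F$, then the last present node of~$P_b$ is such an in-neighbor.
\item If~$a\notin F$, then~$P'_q$ is not started, and~$s^*$ is such an in-neighbor.
\item If~$F$ contains some~$e\in R$ but not all of~$R$, then~$P''_q$ is not started, and the last present node of~$P_e$ is such an in-neighbor.
\end{itemize}
The mirrored argument in~$T_q$ yields a test~$q'$ such that~$c_{q,q'}$, when inserted, has an out-neighbor whose label consists of~$3L$ coordinates from~$[7L+1,12L]$.
So there is a multiplication of width~$3L+2L+3L=8L$ at~$c_{q,q'}$, a contradiction.

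\medskip\noindent\emph{The gap.}
The template has~$k=O(Lr^2)$ nodes, where~$r=|U|+|Q|$, and~$\widehat T$ has at most~$n_0=k2^{3L}$ vertices.
Obtain~$D$ from~$\widehat T$ by adding a component with~$n_0$ sources, each joined to each of~$n_0$ internal vertices, which in turn are joined to a single sink.
This component costs exactly~$n_0^2$, and~$D$ satisfies~$n\leq4n_0$ and~$m\geq n^2/16$.
By Proposition~\ref{prop:blowup}, $\opt(D)\leq 3k^32^{6L}$ if~$Q$ is satisfiable, and~$\opt(D)\geq2^{8L}$ otherwise.

Let~$L=\lceil C\log_2 r\rceil$, where the constant~$C=C(\eps)$ is so large that~$4k\leq2^{\eps L/2}$.
The reduction runs in polynomial time, $n\leq2^{(3+\eps/2)L}$, and the gap is at least~$2^{(2-3\eps/2)L}>n^{2/3-\eps}$.
\end{proof}

By increasing~$C$, we can also make the gap exceed any given constant on all instances.
The next section uses only this consequence.

\section{Forward and reverse mode are optimal up to a constant}

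\begin{theorem}\label{thm:p}
There is an absolute constant~$c>0$ such that, for every fixed integer~$p\geq1/c$, \MinCost{} is \NP-hard to approximate within~$cp$ on DAGs with at most~$p$ sources and at most~$p$ sinks.
\end{theorem}

We show how to reduce the number of sources of an arbitrary instance to~$p$.
The old sources become internal, and we must prevent them from being eliminated early.
To this end, we place a large graph in front of them that is cheap to eliminate at the end but expensive to eliminate at the beginning.

This graph must keep a long path when a constant fraction of its vertices is deleted.
Such graphs of bounded degree are due to Schnitger~\cite{schnitger82,schnitger83}.
We include a proof, based on his use of expanders at all scales, and add a coloring property.
Given a coloring with colors in~$[p]$ and the constant~$\Delta$ below, call a path \emph{poor} if it has exactly~$p+8$ vertices and uses at most~$p/(2\Delta)$ colors.

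\begin{lemma}\label{lem:robust}
There is an absolute constant~$\Delta\geq1$ with the following property.
For fixed~$p$ and given~$\ell$, one can construct in time polynomial in~$\ell$ a DAG~$G$ of maximum in-degree at most~$\Delta$ and a coloring~$\chi\colon V(G)\to[p]$ such that, with~$N=|V(G)|$,
\begin{enumerate}
\item[(a)] after any~$N/100$ or fewer vertices are deleted, a path with~$\ell$ vertices remains, and
\item[(b)] at most~$N/200$ vertices are the last vertex of a poor path.
\end{enumerate}
\end{lemma}

\begin{proof}
We use explicit expanders in the following form.
There is a constant~$\Delta$ such that, for every power of two~$t$, one can construct in time polynomial in~$t$ a bipartite graph with sides of size~$t$ and maximum degree at most~$\Delta$ in which any two sets of more than~$t/100$ vertices on opposite sides are joined by an edge.
(Apply the expander mixing lemma to a constant power of the Margulis--Gabber--Galil graph~\cite{gg,hlw}.
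If~$t$ is not a square, start from~$t/2$ and duplicate every vertex.)
A \emph{join} from one set of~$t$ vertices, its \emph{tails}, to another, its \emph{heads}, is a copy of this graph directed from the tails to the heads.

Let~$h$ be the least power of two with~$2^{0.4h-1}>\ell$.
The vertices of~$G$ are~$(x,j,-)$ and~$(x,j,+)$ for~$x\in\{0,1\}^h$ and~$j\in[h]$.
So~$N=2h2^h$, which is polynomial in~$\ell$.
There are two kinds of joins.
\begin{itemize}
\item For each~$x$, there is a join from~$\{(x,j,-):j\in[h]\}$ to~$\{(x,j,+):j\in[h]\}$.
\item For each~$j\in[h]$ and~$w\in\{0,1\}^{j-1}$, there is a join from~$\{(w0y,j,+):y\in\{0,1\}^{h-j}\}$ to~$\{(w1y,j,-):y\in\{0,1\}^{h-j}\}$.
\end{itemize}
Each arc either increases~$x$ lexicographically, or keeps~$x$ and changes~$-$ to~$+$.
Hence~$G$ is acyclic.
Each vertex lies in at most two joins and is a head of at most one, so its in-degree is at most~$\Delta$.

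Delete at most~$N/100$ vertices.
For a surviving vertex~$v$, let~$\varphi(v)$ be the number of vertices on a longest surviving path ending in~$v$, and let~$\Phi$ be the maximum of~$\varphi$.
The \emph{threshold} of a join with~$t$ tails is the least integer~$\theta\geq0$ such that at most~$t/100$ surviving tails have~$\varphi>\theta$.
Then at most~$t/100$ surviving heads have~$\varphi\leq\theta$.
This is clear if~$\theta=0$.
Otherwise it follows from expansion, since more than~$t/100$ surviving tails have~$\varphi\geq\theta$ and~$\varphi$ increases along arcs.
Call these exceptional tails and heads \emph{misplaced}.
There are at most~$2N/100$ misplaced vertices.

Call~$(x,j)$ \emph{bad} if~$(x,j,-)$ or~$(x,j,+)$ is deleted or misplaced.
At most~$0.06h2^h$ pairs are bad, so at least half of all strings~$x$ lie in at most~$h/8$ bad pairs.
Suppose that~$(x,j)$ is not bad.
Let~$\theta_x$ and~$\theta_w$ be the thresholds of the joins belonging to~$x$ and to~$w=x_1\cdots x_{j-1}$.
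If~$x_j=0$, then~$\theta_x<\varphi(x,j,+)\leq\theta_w$.
If~$x_j=1$, then~$\theta_w<\varphi(x,j,-)\leq\theta_x$.
So comparing~$\theta_x$ with~$\theta_w$ predicts~$x_j$ correctly.

Every~$x$ can be recovered bit by bit from~$\theta_x\in[0,\Phi]$ and the set of positions at which this prediction is wrong.
Therefore
\[
2^{h-1}\leq(\Phi+1)\sum_{i\leq h/8}\binom hi\leq(\Phi+1)\,2^{0.6h},
\]
which gives~$\Phi\geq\ell$ and proves~(a).

For~(b), color the vertices independently and uniformly at random.
There are at most~$N\Delta^{p+8}$ paths with~$p+8$ vertices.
Each is poor with probability at most~$2^p(2\Delta)^{-(p+8)}$, by a union bound over the sets of colors.
The expected number of poor paths is thus at most~$N/256$.
Since~$p$ is fixed, the method of conditional expectations finds a coloring that meets this bound in polynomial time.
\end{proof}

\begin{lemma}\label{lem:few}
There is an absolute constant~$0<c_0<1$ with the following property.
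Fix~$p$.
Given a DAG~$D$ with sink set~$Y$ and a positive integer~$B$, one can construct in time polynomial in~$n+B$ a DAG~$D'$ with at most~$p$ sources and~$\max\{|Y|,p\}$ sinks, and a polynomially bounded integer~$B'$, such that
\begin{enumerate}
\item[(i)] if~$\opt(D)\leq B$, then~$\opt(D')\leq B'$, and
\item[(ii)] if~$\opt(D)\geq\gamma B$ with~$0<\gamma\leq p$, then~$\opt(D')\geq c_0\gamma B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$X$ be the set of sources of~$D$.
Set~$P=n^2$, $R=npP$, and~$d=npB$.
Take~$G$, $N$, and~$\chi$ from Lemma~\ref{lem:robust} with~$\ell=pP+p+8$.
We build~$D'$ as follows.
\begin{itemize}
\item Take the sinks~$Y$, and add new sinks if there are fewer than~$p$.
\item For each~$a\in V(G)$, take a copy~$X_a$ of~$X$ and~$R$ copies of~$D$.
These copies have pairwise disjoint sets of internal vertices, and all of them use~$X_a$ in place of~$X$ and~$Y$ as their sinks.
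\item Take~$d$ copies~$G_1,\dots,G_d$ of~$G$, and write~$(a,i)$ for the copy of~$a$ in~$G_i$.
Add arcs from~$(a,i)$ to all of~$X_a$.
\item For each color~$j$ used by~$\chi$, take a source~$s_j$ with arcs to all~$(a,i)$ with~$\chi(a)=j$.
\item Take a set~$H$ of~$P$ vertices.
Each has arcs from all vertices~$(a,i)$ and arcs to~$p$ fixed sinks.
\end{itemize}
Put
\[
M=NdP=NRB,\qquad c_1=2\Delta+5,\qquad B'=c_1M,\qquad \eta=\frac1{200c_1},\qquad c_0=\frac{\eta}{c_1}.
\]

For~(i), first eliminate the internal vertices of every copy of~$D$ optimally, at total cost at most~$NRB=M$.
Next eliminate the sets~$X_a$, at cost at most~$N|X|d|Y|\leq M$.
Then eliminate each~$G_i$ in reverse topological order.
Here every in-degree is at most~$\Delta+1$ and every out-degree is at most~$|H|+|Y|\leq2P$, so the cost is at most~$(2\Delta+2)M$.
Finally, eliminate~$H$ at cost at most~$Pp^2\leq M$.
The sum is at most~$B'$.

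For~(ii), suppose that some total elimination sequence of~$D'$ costs less than~$c_0\gamma B'=\eta\gamma M$.
In particular, it costs less than~$\eta pM$.

We first show that most sets~$X_a$ contain a vertex that is eliminated with a large out-degree.
Call a copy of~$D$ attached to~$X_a$ \emph{intact} if no~$x\in X_a$ has an internal vertex of this copy as an out-neighbor when~$x$ is eliminated.
Consider the sequence induced on the internal vertices of an intact copy, viewed as an elimination sequence of~$D$.
Each of its multiplications~$(u,v,w)$ is also a multiplication in~$D'$.
Indeed, by Proposition~\ref{prop:path}, this could fail only if~$u\in X_a$ were eliminated before~$v$.
But then the next remaining vertex on a path from~$u$ to~$v$ would be an out-neighbor of~$u$ that violates intactness.

Each intact copy therefore costs at least~$\gamma B$, and fewer than~$\eta NR$ copies are intact.
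So for all but at most~$2\eta N$ vertices~$a$, at least~$R/2$ of the copies attached to~$X_a$ are not intact.
For each such~$a$, the out-degrees in~$X_a$ sum to at least~$R/2$, and we choose~$x_a\in X_a$ with
\[
\dout(x_a)\geq R/(2n)=pP/2.
\]

We now mark vertices of~$G_1,\dots,G_d$ by three rules.
\begin{enumerate}
\item \emph{Mark~$(a,i)$ if~$x_a$ is undefined, or if~$(a,i)$ or one of its ancestors in~$G_i$ is eliminated after~$x_a$.}
In the latter case, $x_a$ has an in-neighbor in~$G_i$ when it is eliminated.
Since $\sum_a\din(x_a)\leq\eta pM/(pP/2)=2\eta Nd$, this rule marks at most~$4\eta Nd$ vertices in all.
\item \emph{Mark~$v$ if~$\dout(v)\geq pP$.}
This marks at most~$\eta pM/(pP)=\eta Nd$ vertices.
\item \emph{Mark~$v$ if~$\din(v)>p/(2\Delta)$.}
Consider such a vertex~$v$ and any~$y\in H$.
If~$v$ is eliminated before~$y$, there are~$\din(v)$ multiplications~$(\cdot,v,y)$.
Otherwise, there are~$p$ multiplications~$(v,y,\cdot)$.
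Different pairs~$(v,y)$ give different multiplications, so this rule marks at most~$2\Delta\eta Nd$ vertices.
\end{enumerate}
In total, at most~$c_1\eta Nd=Nd/200$ vertices are marked.
Some~$G_i$ thus has at most~$N/200$ marked vertices.
By Lemma~\ref{lem:robust}, it contains a path~$\Pi$ with~$\ell$ vertices, none of which is marked or ends a poor path.
Let~$z$ be the vertex of~$\Pi$ that is eliminated last.

Let~$(a,i)$ be~$z$ or a vertex after~$z$ on~$\Pi$.
By the first rule, $x_a$ is defined and is eliminated after~$z$.
Hence~$x_a$ is an out-neighbor of~$z$ when~$z$ is eliminated.
By the second rule, there are fewer than~$pP$ such vertices~$(a,i)$.
So~$\Pi$ has a subpath with~$p+8$ vertices that ends in~$z$.
This subpath is not poor, so it uses more than~$p/(2\Delta)$ colors.
The source of each of these colors is an in-neighbor of~$z$ when~$z$ is eliminated.
The third rule then marks~$z$, a contradiction.
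\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
The proof of Theorem~\ref{thm:n} gives a reduction with gap~$p$.
Lemma~\ref{lem:few} turns it into one with gap~$c_0p$ and at most~$p$ sources.
Reverse all arcs, so that there are at most~$p$ sinks, and apply Lemma~\ref{lem:few} again with~$\gamma=c_0p$.
The result has at most~$p$ sources, $p$ sinks, and gap~$c_0^2p$.
The theorem follows with~$c=c_0^2/2$.
\end{proof}

\section{\MinRep{} is hard to approximate}

We reduce from the following restriction of \textsc{3-Sat}.

\defproblem{Tripartite Monotone Sat}{A CNF formula whose variables are divided into classes~$1$, $2$, and~$3$. Each clause has at most one variable from each class, and its literals are all positive or all negative.}{Question}{Is the formula satisfiable?}

This problem is \NP-hard.
Given a \textsc{3-Sat} formula, replace each variable~$x$ by~$x_1,\dots,x_6$, where the class of~$x_j$ is congruent to~$j$ modulo~$3$.
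Add the clauses~$x_j\vee x_{j+1}$ and~$\neg x_j\vee\neg x_{j+1}$ for~$j\in[5]$.
These force the values to alternate, so each class contains a variable representing~$x$ and one representing~$\neg x$.
Now replace the $i$th literal of each original clause by its representative in class~$i$.

\begin{theorem}\label{thm:mec}
Let~$0<\eps<1/5$.
\MinRep{} is \NP-hard to approximate within~$n^{1/5-\eps}$.
For every fixed~$p\geq2$, it is \NP-hard to approximate within~$p-\eps$ on DAGs with~$p$ sources.
\end{theorem}

\begin{proof}
Given a formula and a positive integer~$L$, we construct a template~$T$, which need not be convex.
Take pairwise disjoint sets~$Z$, $Z'$, $U_3$, and~$V_1$ of coordinates with~$|Z|=|Z'|=L$ and~$|U_3|=|V_1|=4L$.
Choose subsets~$U_1\subset U_2\subset U_3$ and~$V_1\supset V_2\supset V_3$ with
\[
|U_i|=(i+1)L\qquad\text{and}\qquad|V_i|=(5-i)L.
\]
The template has a source~$r$ with label~$Z\cup V_1$, an internal node~$s$ with label~$Z$, and the arc~$(r,s)$.
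It has two sinks, $t$ with label~$Z'$ and~$t^+$ with label~$Z'\cup U_3$.

For each positive clause, add a path from~$s$ to~$t^+$.
For each negative clause, add a path from~$r$ to~$t$.
Each of these paths has one inner node per literal of the clause, in increasing order of class.
The node of a literal of class~$i$ has label~$U_i$ if the literal is positive and~$V_i$ if it is negative.
Finally, add an arc from each positive occurrence of a variable to each negative occurrence of the same variable.
The number~$k$ of nodes does not depend on~$L$.
We say that a vertex is \emph{kept} if it is not eliminated.

\medskip\noindent\emph{Satisfiable formulas.}
Fix a satisfying assignment, and eliminate in~$\widehat T$ the blocks of all false literals.
We claim that at most~$2^{5L}$ arcs run from any kept block to any other.
Since~$s$ is kept and every clause has a kept literal, only the following cases arise.
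\begin{itemize}
\item The arcs go from~$r$ to~$s$ or to a negative literal, between two literals of one clause, or from a positive literal to~$t^+$.
The template then has a unique connecting path with eliminated inner nodes, and the labels along it increase or decrease under inclusion.
Each vertex of the larger block is incident with only one of these arcs.
\item The arcs go from~$s$ to a literal or to~$t$, or from a literal to~$t$.
The two labels then have at most~$5L$ coordinates in total.
\item The arcs go from a positive literal of class~$i$ to a negative literal of class~$j$.
Classes never decrease along a path, so~$i\leq j$.
Equality would mean that the literals are opposite occurrences of one variable, and these are not both true.
Hence~$i<j$ and~$|U_i|+|V_j|\leq5L$.
\end{itemize}
So at most~$k^22^{5L}$ arcs remain.

\medskip\noindent\emph{Unsatisfiable formulas.}
Eliminate any set of internal vertices of~$\widehat T$, and consider one transversal.
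If some positive clause has no kept literal in it, then the transversal contains a remaining arc from~$s$ or~$r$ to~$t^+$.
If some negative clause has none, it contains a remaining arc from~$r$ to~$t$.
Otherwise, since the formula is unsatisfiable, two opposite occurrences of a variable are both kept, and the arc between them remains.
In each case, the endpoints of the arc prescribe at least~$6L$ bits.
Such an arc lies in the transversal of at most a~$2^{-6L}$ fraction of all assignments.
So at least~$2^{6L}$ arcs remain.

\medskip\noindent\emph{The first gap.}
Let~$L=\lceil\eps^{-1}\log_2k\rceil$.
Then~$n\leq k2^{5L}\leq2^{(5+\eps)L}$, and the gap is~$2^L/k^2\geq2^{(1-2\eps)L}>n^{1/5-\eps}$.

\medskip\noindent\emph{The second gap.}
Let~$\delta=\eps/(2p)$, $K=\lceil(p+k^2)/\delta\rceil$, and~$L=\lceil\log_2(pK/\delta)\rceil$.
Add~$p$ new sources to~$\widehat T$, each with arcs to the whole block of~$r$.
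Give each vertex of that block arcs to~$K$ new sinks of its own.
If the formula is satisfiable, the solution above leaves at most~$(K+p+k^2)2^{5L}\leq(1+\delta)K2^{5L}$ arcs.

Suppose that the formula is unsatisfiable.
If at least a~$\delta$ fraction of the block of~$r$ is kept, then the transversal argument applies to at least a~$\delta$ fraction of the assignments.
In this case at least~$\delta2^{6L}\geq pK2^{5L}$ arcs remain.
Otherwise, at least~$(1-\delta)2^{5L}$ vertices of the block are eliminated.
Each of their new sinks has~$p$ incoming arcs, so at least~$(1-\delta)pK2^{5L}$ arcs remain.
The gap is at least~$p(1-\delta)/(1+\delta)>p-\eps$.
\end{proof}

\section{Algorithms}

We use two lower bounds on~$\opt=\opt(D)$ that appear in Crane et al.~\cite{crane}.
For an internal vertex~$v$, let~$a(v)$ be the number of sources that reach~$v$, and let~$b(v)$ be the number of sinks reachable from~$v$.
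Then
\begin{equation}\label{eq:lb}
m\leq2\,\opt\qquad\text{and}\qquad a(v)\,b(v)\leq\opt.
\end{equation}
The first holds because~$m\leq\sum_v(\din(v)+\dout(v))\leq\sum_v2\,\din(v)\,\dout(v)$.
For the second, take a path through~$v$ from a source~$s$ to a sink~$t$.
If~$z$ is its last eliminated vertex, then~$(s,z,t)$ is a multiplication.

We begin with the upper bounds that match Theorems~\ref{thm:p} and~\ref{thm:mec}.
The first is from~\cite{crane}.

\begin{proposition}\label{prop:easy}
On DAGs with at most~$p$ sources, forward mode is a $2p$-approximation for \MinCost, and eliminating all internal vertices is a $p$-approximation for \MinRep.
\end{proposition}

\begin{proof}
Forward mode eliminates each vertex with in-degree at most~$p$ and with its original out-degree.
It therefore costs at most~$pm\leq2p\,\opt$.
After a total elimination, each sink has at most~$p$ incoming arcs, while in any solution it has at least one.
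\end{proof}

A \emph{separator} is a vertex set~$C$, possibly containing terminals, such that no component of the underlying undirected graph of~$D-C$ contains both a source and a sink.
The next algorithm modifies the last phase of the separator algorithm of Crane et al.~\cite{crane}.

\begin{proposition}\label{prop:sep}
Given a separator of size~$k$, one can find in polynomial time a total elimination sequence of cost at most~$3k\,\opt+k^2\sqrt{\opt}$.
This is a $5k$-approximation if~$m\geq k^2$.
\end{proposition}

\begin{proof}
Eliminate the internal vertices of each component of~$D-C$, in topological order if the component has no source and in reverse topological order otherwise.
Each vertex has at most~$k$ neighbors on one side and its original neighbors on the other.
This costs at most~$km\leq2k\,\opt$.

At most~$k$ internal vertices remain.
Along a path, $a$ never decreases and~$b$ never increases.
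So the remaining internal vertices with~$a(v)\leq b(v)$ include all their remaining internal ancestors.
Eliminate these in topological order.
By~\eqref{eq:lb}, each costs at most~$a(v)(b(v)+k)\leq\opt+k\sqrt{\opt}$.
Eliminate the others in reverse topological order, with the same bound.
Finally, $m\geq k^2$ implies~$k\leq\sqrt{2\,\opt}$, which gives the ratio~$(3+\sqrt2)k$.
\end{proof}

For fixed~$k$, instances with~$m<k^2$ can be solved by exhaustive search.
Since the sources form a separator, Theorem~\ref{thm:p} shows that the linear dependence on~$k$ is optimal.

Our last algorithm also runs forward or reverse mode on parts of the graph while postponing a small set of vertices.
Its analysis extends the bound on the cost of a vertex by its minimum cuts~\cite{nh} from single vertices to paths.

\begin{theorem}\label{thm:dense}
One can find in polynomial time a total elimination sequence of cost~$O(n^{12/5}\,\opt^{1/5})$.
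In particular, \MinCost{} has an $O(n^{4/5})$-approximation on DAGs with~$m=\Omega(n^2)$.
\end{theorem}

\begin{proof}
We run the procedure below for every~$r\in[n]$ and return the best result.
We may assume~$1\leq\opt\leq n^3$, so it suffices to analyze~$r=\lceil(n^2\,\opt)^{1/5}\rceil$.
Put~$g=r^2/n$.

An \emph{in-cut} of an internal vertex~$v$ is a vertex set that avoids~$v$ and meets every path from a source to~$v$.
\emph{Out-cuts} are defined symmetrically.
Let~$U$ be the set of internal vertices with no in-cut of size at most~$g$, and let~$W$ be the set of those with no out-cut of size at most~$g$.
We compute three vertex sets using maximum flows.

Start with~$Z^-=\emptyset$.
Call a vertex \emph{left-covered} if every path from a source to it meets~$Z^-$, endpoints included.
While some internal vertex~$v\notin U$ has more than~$r$ in-neighbors that are not left-covered, add a minimum in-cut of~$v$ to~$Z^-$.
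This makes all in-neighbors of~$v$ left-covered.
There are thus at most~$n/r$ rounds, and~$|Z^-|\leq gn/r=r$.
Define~$Z^+$ and \emph{right-covered} vertices symmetrically, using~$W$ and out-cuts.

Let~$Z^0$ be a minimum vertex set meeting all paths from~$U$ to~$W$, including paths with a single vertex.
By Menger's theorem, there are~$|Z^0|$ vertex-disjoint such paths.
Consider one of them, from~$u$ to~$w$, and let~$z$ be its last eliminated vertex in an optimal sequence.
When~$z$ is eliminated, its in-neighbors form an in-cut of~$u$ and its out-neighbors form an out-cut of~$w$.
So~$z$ costs more than~$g^2$, and~$|Z^0|\leq\opt/g^2\leq r$.
The set~$Z=Z^-\cup Z^+\cup Z^0$ therefore has at most~$3r$ vertices.

First eliminate the left-covered internal vertices outside~$Z$ in topological order.
Each has all its in-neighbors in~$Z$ when it is eliminated.
Then eliminate the remaining right-covered internal vertices outside~$Z$ in reverse topological order.
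Each has all its out-neighbors in~$Z$.
Every arc created so far has an endpoint in~$Z$.

Let~$I'$ be the set of remaining internal vertices outside~$Z$.
By the stopping rule for~$Z^-$, each vertex of~$I'\setminus U$ now has in-degree at most~$r+|Z|\leq4r$.
Likewise, each vertex of~$I'\setminus W$ has out-degree at most~$4r$.
Let~$J$ be the set of vertices reachable from~$U\cap I'$ within~$D[I']$.
Then~$J\cap W=\emptyset$ by the choice of~$Z^0$, and no arc goes from~$J$ to~$I'\setminus J$.

Eliminate~$J$ in topological order.
Each of its vertices still has out-degree at most~$4r$ when its turn comes, and the in-neighborhoods of the vertices in~$I'\setminus J$ do not change.
Next eliminate~$I'\setminus J$ in reverse topological order, each vertex with in-degree at most~$4r$.
So far, every vertex has cost at most~$4rn$.
Finally, eliminate the internal vertices of~$Z$, at cost at most~$n^2$ each.
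The total is at most~$7rn^2=O(n^{12/5}\,\opt^{1/5})$.
If~$m=\Omega(n^2)$, then~$\opt=\Omega(n^2)$ by~\eqref{eq:lb}, and the ratio is~$O(n^{4/5})$.
\end{proof}

\section{Conclusion}

Unless $\textsf{P}=\NP$, the standard methods have the best worst-case guarantees in terms of the number of inputs.
Forward mode is optimal up to a constant factor for \MinCost, and storing the Jacobian is exactly optimal for \MinRep.
We have not tried to optimize the constant in Theorem~\ref{thm:p}, and it says nothing about small~$p$.

The dependence on~$n$ remains open.
For \MinCost, the optimal exponent lies between~$2/3$ and~$1$ in general, and between~$2/3$ and~$4/5$ on dense graphs.
By Theorem~\ref{thm:dense}, hardness within~$n^{1-o(1)}$ could only come from instances with~$\opt\leq n^{7/4+o(1)}$.
It would also be interesting to know whether our thresholds persist for graphs of bounded in-degree, or under edge elimination.

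\end{document}
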